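\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tF}{\widetilde{\cF}}
\newcommand{\hF}{\widehat{\cF}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
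\newcommand{\MS}{\operatorname{SS}}
\newcommand{\MSi}{\operatorname{SS}^{\infty}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Reeb chords and incompressible hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold and let $\theta\in H^1(M;\Z)$ be a non-zero class
dual to an incompressible hypersurface, for instance the class of a fibration
over the circle. We prove Arnol'd's chord conjecture for every closed Legendrian
submanifold of $S^*M$ on which $\theta$ vanishes. The result covers all contact
forms and all time-dependent positive isotopies, with a bound on the return time.
It requires no filling, augmentation, grading or spin structure. As an
application, the conjecture holds over a closed hyperbolic $3$-manifold for every
Legendrian whose fundamental group has image of infinite index.
\end{abstract}

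\tableofcontents

\section{Introduction and a sample application}
\label{sec-intro}

Arnol'd's chord conjecture \cite{Arnold}, in its general form, asserts that every
closed Legendrian submanifold $\Lambda$ of a closed contact manifold has a
\emph{Reeb chord} for every contact form: a Reeb trajectory of positive length
with both ends on $\Lambda$. This paper concerns the case of the cosphere bundle
$S^*M$ of a closed manifold $M$.

Entov and Polterovich \cite{EP} obtain connecting trajectories, with bounds on
their length, from persistence modules attached to two-part Legendrian
submanifolds. They work with contact forms that have no closed Reeb orbits, and
their input is a non-trivial morphism of such modules. An arbitrary Legendrian
comes with no known non-zero invariant. Here the two parts will be two lifts of
$\Lambda$ to a covering space, and the non-trivial algebra will be deduced from
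the assumption that $\Lambda$ never returns to itself.

Here is a sample application.

\begin{thm}
\label{thm-intro}
Let $M\to S^1$ be a smooth fibration of a closed connected manifold, with
arbitrary fiber and monodromy. Let $\Lambda\subset S^*M$ be a closed connected
Legendrian submanifold whose projection to $S^1$ is null-homotopic. Then $\Lambda$
has a Reeb chord for every contact form defining the standard contact structure
of $S^*M$.
\end{thm}

This is a special case of Theorem~\ref{thm-main}; see
Corollary~\ref{cor-chords}. The mechanism is already visible in dimension one.

\begin{exam}
Let $M=\R/\Z$ and let $\Lambda$ be the positive codirection at $0$. On the cover
$\R$, the constant sheaf on $[0,t)$ is singular at a lift of $\Lambda$ and at its
time-$t$ image. As $t\to\infty$, only the constant sheaf on $[0,\infty)$ remains.
It has a non-zero morphism to its translate, the constant sheaf on $[1,\infty)$.
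For small $t$ there is no such morphism from the sheaf on $[0,t)$. The morphism
appears when the moving point passes through the next lift of $\Lambda$.
\end{exam}

The chord conjecture holds in dimension three by Hutchings and Taubes \cite{HT},
for subcritically fillable manifolds by Mohnke \cite{Mohnke}, and for boundaries
of Liouville domains with vanishing symplectic cohomology by Zhou \cite{Zhou}.
Further classes are treated by Shelukhin \cite{Shelukhin}. For cosphere bundles,
the known cases include conormal Legendrians \cite{BCS}, aspherical Legendrians
over rationally inessential manifolds \cite{Zhou}, all Legendrians over $T^3$
\cite{GZ}, and all Legendrians over products of spheres and their images under
submersions \cite{BC}. The closest predecessor of Theorem~\ref{thm-intro} is the
case of a product $M=N\times S^1$, which follows from the work of Guo and Zhou
\cite{GZ}. See Remark~\ref{rem-compare} for a more detailed comparison.

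We do not prove the chord conjecture for all Legendrians in all cosphere bundles.
In particular, our method says nothing when the image of $\pi_1(\Lambda)$ has
finite index in $\pi_1(M)$.

Let us comment on the proof. If $\Lambda$ never returns, we construct a sheaf on a
cover of $M$ which is singular along a single lift of $\Lambda$. It has no
morphisms to sheaves singular along sufficiently remote lifts. We then show that
this sheaf cannot vanish at both ends of the infinite cyclic cover. Finally, we
place two lifts on opposite sides of an incompressible hypersurface. There the
morphisms can be computed in terms of local systems, and the two properties turn
out to be incompatible.

\section{Preliminaries}
\label{sec-prelims}

Throughout, $M$ is a closed connected manifold and Legendrian submanifolds are
closed and connected. Fix a Riemannian metric on $M$, and let $\alpha$ be the
corresponding contact form on $S^*M$. Both are lifted to all covers of $M$.

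\subsection{Positive isotopies}

A Legendrian isotopy $\{\Lambda_t\}$ is \emph{positive} if
$\alpha(\partial_t\Lambda_t)>0$. Following \cite{BC}, it is \emph{uniformly fast}
if $\alpha(\partial_t\Lambda_t)\geq1$. An isotopy starting at $\Lambda_0=\Lambda$
is \emph{non-returning} if $\Lambda_t\cap\Lambda=\emptyset$ for all $t>0$ in its
domain.

\begin{lem}
\label{lem-concatenate}
If $\Lambda$ has uniformly fast non-returning isotopies of arbitrarily large
finite duration, then it has one defined for all $t\geq0$.
\end{lem}

\begin{proof}
Identify a neighborhood of $\Lambda$ with a neighborhood of the zero section in
$J^1\Lambda$. For small $t>0$, a positive isotopy starting at $\Lambda$ consists
of $1$-jets of $C^1$-small positive functions.

Suppose that we have constructed a positive non-returning isotopy ending at
$\Lambda'$. There is a constant $C$ with the following property. For every
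sufficiently $C^1$-small $f>0$, some contact isotopy $\{\chi_s\}_{0\leq s\leq1}$,
supported away from $\Lambda$, takes $\Lambda'$ to $j^1f$ and has contact
Hamiltonian bounded by $C$ in absolute value. Indeed, first move $\Lambda'$ by a
fixed isotopy to the $1$-jet of a small positive constant, and then interpolate
linearly between that constant and $f$. Cutting off the Hamiltonian away from the
moving Legendrian does not increase its supremum.

Take a uniformly fast non-returning isotopy $\{\Lambda_t\}$ of duration greater
than $C+3$. Choose a small $\delta\in(0,1)$, write $\Lambda_\delta=j^1f$, and let
$\chi_s$ be as above. The isotopy
\[
s\longmapsto\chi_{1-s}^{-1}\big(\Lambda_{\delta+(C+1)s}\big),\qquad 0\leq s\leq1,
\]
is positive, avoids $\Lambda$, and joins $\Lambda'$ to $\Lambda_{\delta+C+1}$.
Continue along $\Lambda_t$ for one more unit of time.

Repeat this construction indefinitely. The corners can be smoothed through
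positive isotopies, because near each corner the isotopy is given by a strictly
increasing family of functions. The result is a positive non-returning isotopy
with $\int\min\alpha(\partial_t\Lambda_t)\,dt=\infty$. A reparameterization makes
it uniformly fast on $[0,\infty)$.
\end{proof}

\subsection{Incompressible hypersurfaces}
\label{subsec-walls}

\begin{defin}
A closed co-oriented hypersurface $\Sigma\subset M$, possibly disconnected, is
\emph{incompressible} if the inclusion of each of its components is injective on
$\pi_1$ and bijective on $\pi_k$ for all $k\geq2$. A class $\theta\in H^1(M;\Z)$
is \emph{incompressible} if it is non-zero and is given by the intersection
number with such a hypersurface.
\end{defin}

Let $\theta$ be incompressible and dual to $\Sigma$. Consider the directed graph
whose vertices are the components of $M\setminus\Sigma$ and whose edges are the
components of $\Sigma$. If no edge leaves some non-empty proper set of vertices,
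then the edges entering that set form a hypersurface with zero dual class, and we
discard them. After finitely many such steps the graph is strongly connected, and
$\theta$ is unchanged. We always choose $\Sigma$ in this way.

Write $\Sigma$ as the preimage of the regular value $0$ under a map $M\to\R/\Z$
respecting co-orientations. Lift this map to a \emph{height function}
$h:\tM\to\R$ on the universal cover. It descends to a proper function on
\[
\hM:=\tM/\ker\theta.
\]
The components of $h^{-1}(\Z)\subset\tM$ are called \emph{walls}, and the
components of their complement are called \emph{chambers}. The dual graph is a
tree. Each wall $S$ bounds a closed \emph{upper half-space} $Z$, on the side
indicated by the co-orientation. The complement $U$ of $Z$ is the open
\emph{lower half-space}.

\begin{lem}
\label{lem-walls}
A. The inclusion into $\tM$ of a wall, of a half-space, or of a component of
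$\{h>j\}$ or $\{h<j\}$ with $j\in\Z$, is a homotopy equivalence.

\smallskip\noindent
B. From every chamber there is a path that crosses walls only upwards, and
crosses infinitely many walls over each component of $\Sigma$. The upper
half-spaces of the successive walls are nested and have empty intersection.
\end{lem}

\begin{proof}
For a wall $S$, part A follows from the definition and Whitehead's theorem. By van
Kampen's theorem, $Z$ and $\overline U$ are simply connected. By excision,
\[
H_*(Z,S)\oplus H_*(\overline U,S)=H_*(\tM,S)=0.
\]
Hence each closed half-space deformation retracts to its wall. The remaining sets
in part A are complements of locally finite disjoint unions of half-spaces, which
proves the claim for them.

The path in part B exists by strong connectivity. The heights of its walls
strictly increase, so it follows a geodesic ray in the dual tree.
\end{proof}

\subsection{Sheaves and local systems}
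\label{subsec-sheaves}

Let $\K=\mathbb{F}_2[u,u^{-1}]$ with $\deg u=1$. Sheaves take values in the stable
$\infty$-category of $\K$-modules, and all functors are derived. Every
$\K$-module is a direct sum of copies of $\K$. The shift is isomorphic to the
identity, and we omit it. We use the microlocal theory of \cite{KS} with these
coefficients; see \cite{RS}, \cite{Kuo} and \cite[Section 2]{KL} for this setting.

We write $\MS(F)\subset T^*X$ for the microsupport of a sheaf $F$ on a manifold
$X$, and $\MSi(F)\subset S^*X$ for its part at infinity. For closed
$A\subset S^*X$, the condition $\MSi(F)\subset A$ is preserved by limits and
colimits. A \emph{local system} is a locally constant sheaf of any rank, or
equivalently a sheaf with empty $\MSi$. The category of local systems depends only
on the homotopy type of $X$.

For connected $X$ and $x\in X$, let $V_X$ be the local system corepresenting the
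stalk at $x$. Its stalks are the chains on the spaces of paths from $x$. It
generates all local systems under colimits. We need two of its properties.

First, by the projection formula, every local system $P$ satisfies
\begin{equation}
\label{eq-free}
P\otimes V_X\cong P_x\otimes V_X.
\end{equation}
Second, let $O\subset X$ be open, let $P$ be a local system on $O$, and let $O'$
be the homotopy fiber of $O\to X$. Poincar\'e duality and base change give
\begin{equation}
\label{eq-PD}
\Gamma_c(O;P\otimes V_X)\cong C_*(O';P),
\end{equation}
naturally with respect to open inclusions. For $O=X$ the right-hand side is $P_x$.

\subsection{Families of sheaves and doubling}
\label{subsec-families}

Write $(x,\xi,t,\tau)$ for points of $T^*(X\times J)$, where $J$ is an open
interval.

\begin{thm}[Guillermou--Kashiwara--Schapira \cite{GKS}]
\label{thm-GKS}
Let $\{\varphi_t\}_{t\in J}$, $\varphi_0=\mathrm{id}$, be a contact isotopy of
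$S^*X$, compactly supported over each compact subinterval of $J$. Let $H_t$ be its
homogeneous Hamiltonian. There are auto-equivalences $\Phi_t$ of the category of
sheaves on $X$, preserving compactness of supports, with $\Phi_0=\mathrm{id}$. For
each $F$, the sheaves $F_t=\Phi_tF$ are the slices of a sheaf $F_\bullet$ on
$X\times J$ whose microsupport outside the zero section is
\[
\{(x,\xi,t,-H_t(x,\xi))\ :\ [x,\xi]\in\varphi_t(\MSi(F))\}.
\]
The equivalences preserve microstalks along smooth Legendrians.
\end{thm}

In particular, $\Phi_tF\cong F$ if the isotopy is supported away from $\MSi(F)$.
This applies to all local systems.

A sheaf $F_\bullet$ on $X\times J$ with microsupport in $\{\tau\leq0\}$ has
\emph{continuation maps} $F_s\to F_t$ for $s\leq t$; see \cite{GKS,Kuo}. When $J$
is unbounded above, we denote their colimit by $F_\infty$.

\begin{lem}
\label{lem-colimit}
Let $A\subset S^*X$ be closed and let $c>0$. Suppose that, for all sufficiently
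large $t$, every point of $\MS(F_\bullet)$ satisfies either $\tau\leq-c|\xi|$, or
$\tau\leq0$ and $[x,\xi]\in A$. Then $\MSi(F_\infty)\subset A$.
\end{lem}

\begin{proof}
Let $q:X\times\R\to X$ be the projection. For large $a$, let $F'$ be the extension
by zero of $F_\bullet|_{X\times(a,\infty)}$. The condition $\tau\leq0$ identifies
the direct image with proper supports over $(a,t)$ with $F_t$, compatibly with
continuation. Thus $F_\infty\cong q_!F'$.

Extension by zero only adds non-positive multiples of $dt$ to covectors over
$t=a$. Hence $\MS(F')$ satisfies the stated alternative everywhere. Tamarkin's
estimate for non-proper direct images \cite[Theorem 1.16]{GS} says that each
$(x,\xi)\in\MS(q_!F')$ is a limit of points $(x_i,\xi_i)$ with
$(x_i,\xi_i,t_i,\tau_i)\in\MS(F')$ and $\tau_i\to0$. If $\xi\neq0$, the first
alternative fails for large $i$, so $[x,\xi]\in A$.
\end{proof}

The next result is the doubling construction of Guillermou \cite{Guillermou}, in
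the form given by Nadler--Shende \cite{NS} and Kuo--Li
\cite[Theorems 4.1 and 4.2]{KL}. Denote the Reeb flow of $\alpha$ by $R_t$.

\begin{thm}
\label{thm-doubling}
Let $\Lambda\subset S^*X$ be a compact real analytic Legendrian submanifold. For
small $\epsilon>0$ there is a sheaf $w$ on $X$, supported in a compact
neighborhood of the projection of $\Lambda$, such that:
\begin{itemize}
\item $\MSi(w)=R_{-\epsilon}\Lambda\sqcup R_\epsilon\Lambda$, with microstalks of
rank one;
\item $\Hom(w,W)=0$ for every local system $W$ on $X$.
\end{itemize}
\end{thm}

Let us explain how this statement is read off from the references. They assign a
doubled sheaf $w(\mathcal L)$ to each microsheaf $\mathcal L$ on $\Lambda$.
Locally it is the cone of the continuation map between the two push-offs of a
sheaf representing $\mathcal L$. For $\MSi(G)\subset\Lambda$, the complex
$\Hom(w(\mathcal L),G)$ is the complex of morphisms from $\mathcal L$ to the
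microlocalization of $G$, which vanishes for a local system. Over $\mathbb F_2$,
microsheaves on $\Lambda$ are local systems twisted by the degree shifts of the
Maslov class \cite[Part 10]{Guillermou}. This twisting becomes trivial over $\K$,
so a microsheaf of rank one always exists.

\section{Main results and applications}
\label{sec-main}

\subsection{The return theorem}

\begin{thm}
\label{thm-main}
Let $M$ be a closed connected manifold and let $\theta\in H^1(M;\Z)$ be an
incompressible class. Let $\Lambda\subset S^*M$ be a closed connected Legendrian
submanifold on which the pull-back of $\theta$ vanishes.

Then there is $T_\Lambda>0$ such that every uniformly fast Legendrian isotopy
$\{\Lambda_t\}_{0\leq t\leq T_\Lambda}$ with $\Lambda_0=\Lambda$ satisfies
\[
\Lambda_t\cap\Lambda\neq\emptyset\quad\text{for some }t\in(0,T_\Lambda].
\]
\end{thm}

The proof occupies Section~\ref{sec-proof}. We say that a Legendrian has the
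\emph{return property} if it satisfies the conclusion of this theorem.

\subsection{Applications to contact dynamics}

\begin{cor}
\label{cor-chords}
Suppose that $\Lambda$ has the return property. Then the flow of every
time-dependent contact Hamiltonian which is bounded below by $c>0$, with respect
to $\alpha$, has a trajectory starting on $\Lambda$ at time $0$ and meeting
$\Lambda$ again at a time in $(0,T_\Lambda/c]$. For every positive function $f$ on
$S^*M$, the contact form $f\alpha$ has a Reeb chord of $\Lambda$ of length at most
$T_\Lambda\max f$.

These conclusions hold, in particular, in the setting of
Theorem~\ref{thm-intro}.
\end{cor}

\begin{proof}
The first claim follows by rescaling time. The Reeb flow of $f\alpha$ has contact
Hamiltonian $1/f$, which gives the second. Reversing the sign of a contact form
reverses its chords. Finally, a fiber of a fibration over $S^1$ is incompressible
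by the homotopy exact sequence, and its dual class is non-zero.
\end{proof}

The return property descends from finite covers. Namely, let $M'\to M$ be a finite
cover and let $\Lambda'\subset S^*M'$ be a component of the preimage of $\Lambda$.
Every non-returning isotopy of $\Lambda$ lifts to one of $\Lambda'$. So if
$\Lambda'$ has the return property, then so does $\Lambda$.

In the next two corollaries the fiber is an arbitrary closed manifold, possibly a
point.

\begin{cor}
\label{cor-aspherical}
Let $M\to B$ be a smooth fiber bundle over a closed connected aspherical manifold
of dimension at most three. If $H^1(B;\Z)\to H^1(\Lambda;\Z)$ is not injective,
then $\Lambda\subset S^*M$ has the return property. This holds, in particular,
whenever $b_1(\Lambda)<b_1(B)$.
\end{cor}

\begin{proof}
Every non-zero class in $H^1(B;\Z)$ is incompressible. This is clear in dimension
one. In dimension two, represent it by disjoint essential circles. In dimension
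three, compress a dual surface and discard the spheres, which separate because $B$
is aspherical. The remaining components are $\pi_1$-injective by the loop theorem
\cite[Chapter 6]{Hempel}. They are aspherical because $\pi_1(B)$ is torsion-free.

The homotopy exact sequences show that the preimage in $M$ of an incompressible
hypersurface in $B$ is incompressible. Its class is non-zero, since the image of
$\pi_1(M)$ has finite index in $\pi_1(B)$. Now apply Theorem~\ref{thm-main} to a
non-zero class in the kernel.
\end{proof}

\begin{cor}
\label{cor-hyperbolic}
Let $M\to B$ be a smooth fiber bundle over a closed hyperbolic manifold of
dimension two or three. If the image of $\pi_1(\Lambda)$ in $\pi_1(B)$ has
infinite index, then $\Lambda\subset S^*M$ has the return property. This holds, in
particular, whenever $\pi_1(\Lambda)$ has no non-abelian free subgroup.
\end{cor}

\begin{proof}
Passing to a finite cover, assume that $B$ is orientable. Let $\pi=\pi_1(B)$ and
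let $H\subset\pi$ be the image, which is finitely generated. By
Corollary~\ref{cor-aspherical} and descent from finite covers, it suffices to find
a finite index subgroup $\pi'\subset\pi$ and a non-zero homomorphism $\pi'\to\Z$
vanishing on $H\cap\pi'$.

In dimension two, $H$ is quasiconvex. In dimension three, the tameness and
covering theorems imply that $H$ is either quasiconvex or commensurable with the
fiber group of a finite cover of $B$ fibered over the circle
\cite[Chapter 4]{AFW}. In the second case the fibration gives the homomorphism.

In the quasiconvex case there is $g\in\pi$ such that
$H_1=\langle H,g\rangle\cong H*\Z$ is quasiconvex \cite{Arzhantseva}. The group
$\pi$ is virtually compact special; in dimension three this is a theorem of Agol
\cite{Agol}. By Haglund and Wise \cite{HW}, some finite index subgroup $\pi'$
therefore retracts onto $H_1\cap\pi'$. Compose this retraction with the projection
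$H*\Z\to\Z$.
\end{proof}

\subsection{Additional comments}

\begin{rem}
\label{rem-compare}
For $M=N\times S^1$, Guo and Zhou \cite{GZ} cap off the factor $T^*S^1$ and reduce
to a domain with vanishing symplectic cohomology. Bro\'ci\'c and Cant \cite{BC}
also obtain chords from invertible classes in symplectic cohomology whose free
homotopy classes are not represented in $\Lambda$. Theorem~\ref{thm-intro}
requires neither a product structure nor such a class. It applies, for example,
to Anosov and pseudo-Anosov monodromies.

Bro\'ci\'c and Cant point out that their methods do not seem to apply in negative
curvature, and ask about bounds on chord lengths over surfaces of genus at least
two. Corollary~\ref{cor-hyperbolic} applies to every Legendrian knot over such a
surface. It extends the existence theorem of \cite{HT} there to time-dependent
positive isotopies. Our bound is not explicit and depends on the knot.
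\end{rem}

\begin{rem}
The idea of doubling a Legendrian and sending one copy to infinity is due to
Guillermou \cite{Guillermou}, who used it for exact Lagrangians. Colimits along
positive isotopies are the basis of Kuo's theory of wrapped sheaves \cite{Kuo}.
Hu, Shende and Wang \cite[Appendix B]{HSW} use microlocal sheaves to relate the
chord conjecture to a cogeneration property of dg algebras. The additional steps
here are Propositions~\ref{prop-noncompact} and~\ref{prop-wall} and the comparison
of the two ends in Section~\ref{subsec-end}.
\end{rem}

\begin{rem}
Compactness of $M$ cannot be replaced by finite volume. On a complete hyperbolic
once-punctured torus of finite area, take a closed horocycle around the cusp,
co-oriented away from the cusp. Its Legendrian lift projects to a null-homologous
curve. The geodesic flow takes it to the lifts of strictly longer closed
horocycles, so it has no chords.
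\end{rem}

\section{The sheaf of a non-returning Legendrian}
\label{sec-proof}

Let $M$, $\theta$ and $\Lambda$ be as in Theorem~\ref{thm-main}, and suppose that
the theorem fails. By Lemma~\ref{lem-concatenate}, there is a uniformly fast
non-returning isotopy $\{\Lambda_t\}_{t\geq0}$. Give $M$ a real analytic
structure. Every closed Legendrian is carried to a real analytic one by a
contactomorphism isotopic to the identity \cite[Chapter 6]{CE}. Applying it to the
whole isotopy and rescaling time, we may assume that $\Lambda$ is real analytic.

Let $H$ be the image of $\pi_1(\Lambda)$ in $\pi_1(M)$. Since
$H\subset\ker\theta$, we have coverings
\[
\tM\xrightarrow{\ p\ }X:=\tM/H\xrightarrow{\ \sigma\ }\hM\longrightarrow M.
\]
The isotopy lifts to an isotopy of compact Legendrians $\Lambda^X_t\subset S^*X$,
with $\pi_1(\Lambda_0^X)\to\pi_1(X)$ surjective. Denote their images in $S^*\hM$
by $\hL_t$, and put $\Lambda^X=\Lambda^X_0$ and $\hL=\hL_0$. In any of these
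covers, $\Lambda^{\mathrm{all}}$ denotes the full preimage of $\Lambda$. For $t>0$
the lifted isotopy avoids $\Lambda^{\mathrm{all}}$.

\subsection{Construction of the sheaf}

\begin{prop}
\label{prop-sheaf}
There are a sheaf $\cF$ on $X$ and a compact connected domain $D\subset X$, whose
interior contains the projection of $\Lambda^X$, with the following properties.

\smallskip\noindent
A. $\MSi(\cF)=\Lambda^X$, and the microstalk of $\cF$ has rank one.

\smallskip\noindent
B. $\Hom(\cF,W)=0$ for every local system $W$ on $X$.

\smallskip\noindent
C. Let $\cH$ be a sheaf on $\tM$ with $\MSi(\cH)\subset\Lambda^{\mathrm{all}}$.
Suppose that near $p^{-1}(D)$ it is isomorphic to the restriction of a local
system on $\tM$. Then $\Hom(p^*\cF,\cH)=0$.
\end{prop}

\begin{proof}
For small $\epsilon,t_0>0$, both $R_{2\epsilon}\Lambda^X$ and $\Lambda^X_{t_0}$
are $1$-jets of positive functions on $\Lambda^X$. Hence the link
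$R_{-\epsilon}\Lambda^X\sqcup R_\epsilon\Lambda^X$ is Legendrian isotopic to
$\Lambda^X\sqcup\Lambda^X_{t_0}$. Theorems~\ref{thm-doubling} and~\ref{thm-GKS}
give a compactly supported sheaf $\cG_0$, with microstalks of rank one, such that
\[
\MSi(\cG_0)=\Lambda^X\sqcup\Lambda^X_{t_0},\qquad
\Hom(\cG_0,W)=0\ \text{ for all local systems }W.
\]
Choose $D$ to contain the support of $\cG_0$ in its interior.

Let $\beta:\R\to[t_0,\infty)$ be smooth and non-decreasing, equal to $t_0$ for
$t\leq0$ and to $t$ for large $t$. Extend $\Lambda^X_{\beta(t)}$ to a contact
isotopy, stationary for $t\leq0$, which over each compact time interval is
compactly supported in $S^*X\setminus\Lambda^{\mathrm{all}}$. Let $\Phi_t$ be its
quantization and put $\cG_t=\Phi_t\cG_0$.

Outside the zero section, $\MS(\cG_\bullet)$ has two disjoint parts. The
stationary part $L$ is the cone over $\Lambda^X$ times the zero section of
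$T^*\R$. The moving part lies in $\{\tau\leq0\}$, and in $\{\tau\leq-|\xi|\}$ for
large $t$. Define
\[
\cF:=\cG_\infty.
\]
Lemma~\ref{lem-colimit} gives $\MSi(\cF)\subset\Lambda^X$.

To compute the microstalk, let $q:X\times\R\to X$ be the projection. Since
$\tau\leq0$ and the family is constant for $t\leq0$, we have
$q_*\cG_\bullet\cong\cG_0$. Put
\[
\cC_\bullet=\Cone(q^*\cG_0\to\cG_\bullet).
\]
Near the connected Lagrangian $L$, the microsupport of $\cC_\bullet$ is contained
in $L$. By involutivity \cite[Theorem 6.5.4]{KS}, it contains either all of $L$ or
none of it. The second alternative holds because $\cC_\bullet$ vanishes for $t<0$.
Lemma~\ref{lem-colimit} now gives $\MSi(\cC_\infty)\subset\Lambda^X_{t_0}$. Thus
$\cG_0\to\cF$ is a microlocal isomorphism along $\Lambda^X$, which proves A.

Every sheaf $G$ on $X$ with $\MSi(G)\subset\Lambda^{\mathrm{all}}$ is fixed by the
equivalences $\Phi_t$. Therefore $\Hom(\cG_t,G)\cong\Hom(\cG_0,G)$. If the latter
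vanishes, so does $\Hom(\cF,G)=\varprojlim_t\Hom(\cG_t,G)$. This proves B.

For C, take $G=p_*\cH$. Locally it is a product of sheaves with $\MSi$ in
$\Lambda^{\mathrm{all}}$, so it satisfies the same bound. If $\cH$ agrees with the
local system $W$ near $p^{-1}(D)$, then
\[
\Hom(\cG_0,p_*\cH)=\Hom(p^*\cG_0,\cH)=\Hom(p^*\cG_0,W)=\Hom(\cG_0,p_*W)=0,
\]
because $p_*W$ is a local system. Hence $\Hom(p^*\cF,\cH)=\Hom(\cF,G)=0$.
\end{proof}

Set
\[
\tF=p^*\cF,\qquad\hF=\sigma_!\cF,\qquad\tD=p^{-1}(D).
\]
The set $\tD$ is connected, because $\pi_1(D)\to\pi_1(X)$ is surjective. The
height function descends to $X$. Fix an integer $m$ such that $|h|<m$ on $D$.

Locally, $\hF$ is the direct sum of the restrictions of $\cF$ to the sheets of
$\sigma$, and all but finitely many summands are local systems. Thus
$\MSi(\hF)=\hL$, with microstalk of rank one. By adjunction and part B, every
local system $W$ on $\hM$ satisfies
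\begin{equation}
\label{eq-acyclic}
\Hom(\hF,W)=0,\qquad\Gamma_c(\hM;\hF\otimes W)=0.
\end{equation}
The second equality follows from the first: by Verdier duality, the dual of
$\Gamma_c(\hM;\hF\otimes W)$ is $\Hom(\hF,\sHom(W,\K))$.

\subsection{The sheaf reaches infinity}

\begin{prop}
\label{prop-noncompact}
The support of $\hF$ is not compact.
\end{prop}

\begin{proof}
Suppose that $F:=\hF$ has compact support. Since $\hL$ is real analytic, $F$ is
weakly constructible \cite[Theorem 8.4.2]{KS}. For sheaves with $\MSi\subset\hL$
on a connected manifold, any two stalk functors differ by finitely many extensions
by microstalk functors; see \cite[Section 4]{GPS}. The microstalks of $F$ have
rank one and some stalk of $F$ is zero. So all its stalks have finite rank, and
$F$ is constructible.

Extend the isotopy $\hL_t$ slightly to negative times, and then to a contact
isotopy as in Theorem~\ref{thm-GKS}. Let $F_t$ be the image of $F$ under its
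quantization. Then $\MSi(F_t)=\hL_t$ and
$\MS(F_\bullet)\subset\{\tau\leq-|\xi|\}$ for $t\geq0$. By
Lemma~\ref{lem-colimit}, $F_\infty$ is a local system. By \eqref{eq-acyclic} and
Theorem~\ref{thm-GKS}, we have $\Hom(F_t,W)=0$ for every local system $W$, and
hence $\Hom(F_\infty,W)=0$. Taking $W=F_\infty$ gives
\[
F_\infty=0.
\]

Let $F^\vee=\sHom(F,\K)$. For $t>0$ the Legendrians $\hL$ and $\hL_t$ are
disjoint. Since $F$ is constructible, \cite[Proposition 5.4.14]{KS} gives
\[
\Hom(F,F_t)\cong\Gamma(\hM;F^\vee\otimes F_t).
\]
By the same disjointness and the estimates for tensor products and proper direct
images, the right-hand sides form a locally constant sheaf on $(0,\infty)$. Their
continuation maps are therefore isomorphisms. Since $F^\vee$ has compact support,
their colimit is $\Gamma(\hM;F^\vee\otimes F_\infty)=0$. We conclude that
$\Hom(F,F_t)=0$ for all $t>0$.

On the other hand, $F\neq0$. Choose $x$ with $F_x\neq0$. A sufficiently small
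closed ball $B$ around $x$ satisfies $\Gamma(B;F)=F_x$, and the conormal
directions of $\partial B$ avoid $\hL$ \cite[Sections 8.3 and 8.4]{KS}. They also
avoid $\hL_t$ for small $|t|$. Hence, for small $t>0$, the continuation map
$F\to F_t$ induces an isomorphism on sections over $B$. In particular it is
non-zero, a contradiction.
\end{proof}

Thus $\hF$ has a non-zero stalk in $\{h>m\}$ or in $\{h<-m\}$.

\subsection{Separating two lifts by a wall}

For a closed set $Z$, write $\Gamma_Z\cH$ for the sheaf of sections of $\cH$ with
support in $Z$. The complex $\Hom(G,\Gamma_Z\cH)$ depends only on $G|_Z$ and on
the restriction of $\cH$ to a neighborhood of $Z$.

\begin{prop}
\label{prop-wall}
Suppose that $\hF$ has a non-zero stalk in $\{h>m\}$. Let $S\subset\tM$ be any
wall and let $Z$ be its upper half-space. Let $\cH$ be a sheaf on $\tM$ which is
locally constant near $S$ and satisfies $\MSi(\cH)\subset\Lambda^{\mathrm{all}}$.
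Then
\[
\Hom(W,\Gamma_Z\cH)=0
\]
for every local system $W$ on $\tM$.
\end{prop}

\begin{proof}
The stalks of $\hF$ are sums of stalks of $\cF$. So $\tF$ is non-zero on some
chamber contained in $\{h>m\}$. Follow the path from this chamber provided by
Lemma~\ref{lem-walls}B. It avoids $\tD$, and $\tF$ is locally constant outside
$\tD$. Hence $\tF$ is non-zero along the whole path.

The walls crossed by the path miss the connected set $\tD$, and their nested upper
half-spaces have empty intersection. Therefore $\tD$ lies in the lower half-space
of all but finitely many of them. Among these is a deck translate of $S$. The
assertion to be proved is invariant under deck transformations, so we may assume
that
\[
\tD\subset U:=\tM\setminus Z
\]
and that $\tF|_Z$ is a non-zero local system. By Lemma~\ref{lem-walls}A, it
extends to a non-zero local system $P$ on $\tM$.

By the same lemma, the restriction of $\cH$ to a tubular neighborhood of $S$
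extends to a local system $W_0$ on $\tM$. Replace $\cH$ by $W_0$ on $U$, gluing
near $S$. This changes neither $\Gamma_Z\cH$ nor the bound on $\MSi(\cH)$.

Let $V=V_{\tM}$ and $G=\tF\otimes V$. The sheaves $\sHom(V,\cH)$ and
$\sHom(V,W_0)$ satisfy the hypotheses of Proposition~\ref{prop-sheaf}C. Thus
\[
\Hom(G,\cH)=0=\Hom(G,W_0).
\]
Let $j:U\to\tM$ be the inclusion. The exact triangles
\[
\Gamma_Z\cH\to\cH\to j_*j^*\cH,\qquad\Gamma_ZW_0\to W_0\to j_*j^*W_0
\]
have the same third term. Hence $\Hom(G,\Gamma_Z\cH)\cong\Hom(G,\Gamma_ZW_0)$.
Since $G|_Z\cong(P\otimes V)|_Z$, this reads
\[
\Hom(P\otimes V,\Gamma_Z\cH)\cong\Hom(P\otimes V,\Gamma_ZW_0).
\]
The right-hand side is the fiber of the restriction of morphisms between two local
systems from $\tM$ to $U$. It vanishes because $U\to\tM$ is a homotopy
equivalence.

By \eqref{eq-free}, $P\otimes V$ is a non-zero sum of copies of $V$. Therefore
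$\Hom(V,\Gamma_Z\cH)=0$. Since $V$ generates all local systems under colimits, the
proposition follows.
\end{proof}

The inclusion of local systems into sheaves preserves colimits, so it has a right
adjoint. We denote it by $\rho$.

\begin{cor}
\label{cor-end}
Suppose that $\hF$ has a non-zero stalk in $\{h>m\}$. Then, for every sheaf $\cH$
on $\hM$ with $\MSi(\cH)\subset\hL$, the counit $\rho\cH\to\cH$ is an isomorphism
over $\{h<-m\}$. The same holds with the two ends interchanged.
\end{cor}

\begin{proof}
Let $r=\sigma p$. The functor $r_!$ preserves local systems, so its right adjoint
$r^*$ commutes with $\rho$. It thus suffices to prove the claim for $r^*\cH$ on
$\tM$.

Let $C$ be a component of $\{h<-m\}\subset\tM$. Its complement is a locally finite
disjoint union of upper half-spaces $Z_i$, whose walls have height $-m$. The sheaf
$r^*\cH$ is locally constant on $C$ and near these walls. By
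Proposition~\ref{prop-wall}, every local system $W$ on $\tM$ satisfies
\[
\Hom\big(W,\Gamma_{\tM\setminus C}\,r^*\cH\big)
=\prod_i\Hom(W,\Gamma_{Z_i}r^*\cH)=0.
\]
Hence restriction identifies $\Hom(W,r^*\cH)$ with $\Hom(W|_C,r^*\cH|_C)$. By
Lemma~\ref{lem-walls}A, restriction to $C$ is an equivalence on local systems. It
follows that $\rho r^*\cH\to r^*\cH$ is an isomorphism over $C$.

Reversing the co-orientation of $\Sigma$ preserves strong connectivity and
interchanges the two ends.
\end{proof}

\subsection{Proof of the return theorem}
\label{subsec-end}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-noncompact}, after reversing the co-orientation if
necessary, $\hF$ has a non-zero stalk in $\{h>m\}$. Put
\[
V=V_{\hM},\qquad\cE=\Cone(\rho\hF\to\hF).
\]
By Corollary~\ref{cor-end}, $\cE$ vanishes on $\{h<-m\}$. Apply the same corollary
to $\cE\otimes V$. The local system $\rho(\cE\otimes V)$ vanishes on a non-empty
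open set, and hence on all of $\hM$. Consequently
\begin{equation}
\label{eq-sections}
\Gamma(\hM;\cE\otimes V)=\Hom\big(\K,\rho(\cE\otimes V)\big)=0.
\end{equation}
There are two cases.

\smallskip\noindent
\emph{Case 1: $\hF$ also has a non-zero stalk in $\{h<-m\}$.} Then
Corollary~\ref{cor-end} applies at both ends, so $\cE$ has compact support. By
\eqref{eq-acyclic} and \eqref{eq-sections},
\[
\Gamma_c(\hM;\rho\hF\otimes V)=0.
\]
By \eqref{eq-PD}, this complex is a stalk of $\rho\hF$. Hence $\rho\hF=0$. But
then $\hF=\cE$ has compact support, contrary to
Proposition~\ref{prop-noncompact}.

\smallskip\noindent
\emph{Case 2: $\hF$ vanishes on $\{h<-m\}$.} Then $\rho\hF=0$ and $\cE=\hF$. For
integers $j\geq m$, set
\[
A_j=\Gamma_c(\{h>j\};\hF\otimes V).
\]
By \eqref{eq-acyclic}, the exact triangle of the closed set $\{|h|\leq j\}$
identifies $\Gamma(\{|h|\leq j\};\hF\otimes V)$ with $A_j$, compatibly with $j$.
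Therefore
\[
\Gamma(\hM;\hF\otimes V)\cong\varprojlim_jA_j.
\]

By Lemma~\ref{lem-walls}A, the homotopy fiber of $\{h>j\}\to\hM$ is a disjoint
union of contractible spaces, one for each component $C$ of $\{h>j\}$ in $\tM$.
Formula \eqref{eq-PD} gives
\[
A_j\cong\bigoplus_CP_C,
\]
where $P_C$ is a stalk of the local system $r^*\hF|_C$. If $C'\subset C$ is a
component of $\{h>j+1\}$, then the map $A_{j+1}\to A_j$ takes $P_{C'}$
isomorphically onto $P_C$. Every $C$ contains such a $C'$, by
Lemma~\ref{lem-walls}B.

So all maps in the tower are surjective on cohomology. Moreover $A_m\neq0$,
because $\hF$ has a non-zero stalk in $\{h>m\}$. The Milnor exact sequence shows
that $\varprojlim_jA_j\neq0$, contrary to \eqref{eq-sections}.

\smallskip
Both cases are impossible, which proves the theorem.
\end{proof}

\end{document}
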